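\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}

\title{Seven extremal cubic graphs for homomorphism counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an arbitrary graph, with loops and weights allowed. We prove that the maximum of $\hom(G,H)^{1/|V(G)|}$ over all $3$-regular graphs $G$ is attained by one of seven explicit graphs, on $4$, $6$, $6$, $8$, $10$, $14$ and $16$ vertices. Each of the seven beats the other six for some simple graph $H$.

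This proves the finite list conjecture of Sernau and Zhao in degree three. It also determines the targets $H$ for which $K_{3,3}$ or $K_4$ is extremal among cubic graphs, which is the cubic case of a problem of Sah, Sawhney, Stoner, and Zhao. Their reverse Sidorenko inequality treats triangle-free $G$. We handle triangles by showing that a triangle is dominated by a single vertex, and by propagating mixed-norm estimates through nested triangles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extremal regular graphs}

A \emph{weighted graph} $H$ is a finite set $\Omega$ with positive vertex weights, together with a symmetric function $H\colon\Omega^2\to\mathbb R_{\ge0}$. Writing weighted sums as integrals, we put
\[
\hom(G,H)=\int_{\Omega^{V(G)}}\prod_{uv\in E(G)}H(x_u,x_v)\,dx
\]
for a simple graph $G$. When $H$ is an ordinary graph, possibly with loops, this counts the homomorphisms from $G$ to $H$. In general it is the partition function of a spin system on $G$.

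\begin{question}\label{q:main}
Given a degree $d$ and a target $H$, how large can $\hom(G,H)^{1/|V(G)|}$ be for a $d$-regular graph $G$, and where is the maximum attained?
\end{question}

For independent sets the answer is $K_{d,d}$, by results of Kahn~\cite{Kahn} and Zhao~\cite{Zhao10}. Galvin and Tetali~\cite{GT} proved that no bipartite $G$ beats $K_{d,d}$, whatever $H$ is. Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ} extended this to triangle-free $G$. They also showed that $K_{d,d}$ is the answer for proper colorings, and that $K_{d+1}$ is the answer for positive semidefinite $H$.

Galvin~\cite{Galvin} conjectured that one of these two graphs is always extremal, and Sernau~\cite{Sernau} found counterexamples. The following replacement was suggested by Sernau and stated by Zhao~\cite[Conjecture~2.9]{Zhao17}.

\begin{conjecture}\label{conj:finite}
For each $d\ge3$, some finite list of $d$-regular graphs contains a maximizer in Question~\ref{q:main} for every $H$.
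\end{conjecture}

Zhao also asked whether a maximizer exists at all~\cite[Question~2.11]{Zhao17}, and reported the speculation that it always has at most $2d$ vertices. The authors of~\cite{SSSZ} note that not even a conjectural list was available.

We answer Question~\ref{q:main} for $d=3$ and every $H$. To our knowledge, it had not been answered for all $H$ in any degree $d\ge3$.

A \emph{diamond} is $K_4$ with one edge deleted, and its \emph{tips} are its two vertices of degree two. A \emph{cap} is $K_4$ with one edge subdivided, and its \emph{root} is the new vertex. Let $\cG$ consist of $K_4$, $K_{3,3}$, the triangular prism, and the following four cubic graphs, indexed by their orders.
\begin{itemize}
\item $G_8$: two diamonds, with their tips joined by a matching.
\item $G_{10}$: two caps, with their roots joined by an edge.
\item $G_{14}$: two caps and a diamond, with each root joined to a different tip.
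\item $G_{16}$: three caps, with their roots joined to one further vertex.
\end{itemize}

\begin{theorem}\label{thm:main}
For every weighted graph $H$ and every $3$-regular graph $G$,
\[
\hom(G,H)^{1/|V(G)|}\le\max_{F\in\cG}\hom(F,H)^{1/|V(F)|}.
\]
\end{theorem}

The list cannot be shortened.

\begin{theorem}\label{thm:needed}
For each $F\in\cG$ there is a simple graph $H$ for which $\hom(F,H)^{1/|V(F)|}$ is strictly larger than the corresponding quantity for the other six members of $\cG$. For this $H$, no cubic graph with fewer vertices than $F$ is a maximizer.
\end{theorem}

Thus for $d=3$ Conjecture~\ref{conj:finite} is true and the supremum is always attained. The speculated bound of $2d=6$ vertices is false, and the correct bound is $16$. Our argument is specific to degree three, and we make no claim about $d\ge4$.

\subsection{Biclique-maximizing and clique-maximizing targets}

Open Problem~1.13 of~\cite{SSSZ} asks for which $H$ the extremal graph is a biclique, and for which $H$ it is a clique. Theorem~\ref{thm:main} solves this problem for cubic $G$.

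\begin{corollary}
The graph $K_{3,3}$, respectively $K_4$, is a maximizer among cubic graphs if and only if it is at least as good as the other six members of $\cG$.
\end{corollary}

For an unweighted target, a maximizer can therefore be found in time polynomial in $|V(H)|$.

A target is \emph{antiferromagnetic} if it has at most one positive eigenvalue. Lee, Oh, and Seo~\cite{LOS} proved that $\hom(F,H)^2\le\hom(F\times K_2,H)$ for such $H$ whenever $F$ is obtained from a bipartite graph by blowing up vertices into cliques. All members of $\cG$ except the prism have this form. Together with~\cite{GT}, this reduces the cubic case of~\cite[Conjecture~1.16]{SSSZ} to a single graph.

\begin{corollary}
For every antiferromagnetic $H$, either $K_{3,3}$ or the prism is a maximizer among cubic graphs.
\end{corollary}

\subsection{Relation to previous work}

Apart from classical inequalities, the proof of Theorem~\ref{thm:main} uses one external result, the graphical Brascamp--Lieb inequality of Sah, Sawhney, Stoner, and Zhao. For a nonnegative function $f$ of two variables, let
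\[
\norm{f}_{K_{a,b}}=\Bigl(\int\prod_{i\le a,\ j\le b}f(x_i,y_j)\,dx\,dy\Bigr)^{1/(ab)}.
\]

\begin{theorem}[{\cite[Theorem~1.12]{SSSZ}}]\label{thm:BL}
Let $G$ be a triangle-free graph without isolated vertices, with a measure space at each vertex and a nonnegative function $f_{uv}$ on each edge. If $d_v$ is the degree of $v$, then
\[
\int\prod_{uv\in E(G)}f_{uv}(x_u,x_v)\,dx\le\prod_{uv\in E(G)}\norm{f_{uv}}_{K_{d_v,d_u}}.
\]
\end{theorem}

The freedom to use different functions on different edges is essential for us. Our factorization, Lemma~\ref{lem:factor}, is a trilinear form of Schur's test. A general theory of such factorizations was developed by Carbery, H\"anninen, and Valdimarsson~\cite{CHV}. The examples for Theorem~\ref{thm:needed} use the weak Ising interaction from~\cite[Proposition~1.10]{SSSZ}. Earlier results on cubic graphs, such as those of Davies, Jenssen, Perkins, and Roberts on the Potts model~\cite{DJPR}, concern particular targets.

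\subsection*{Organization}
Section~\ref{sec:toy} fixes notation and treats a simple case. Section~\ref{sec:prelim} collects inequalities. Section~\ref{sec:3conn} deals with $3$-edge-connected graphs, and Section~\ref{sec:cuts} completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:needed} is proved in Section~\ref{sec:needed}.

\section{A toy calculation}\label{sec:toy}

We may assume that $H$ is not identically zero. After rescaling the vertex weights, Theorem~\ref{thm:main} becomes the assertion that
\begin{equation}\label{eq:normal}
\hom(F,H)\le1\quad\text{for all }F\in\cG
\end{equation}
implies $\hom(G,H)\le1$ for every connected cubic $G$. We assume \eqref{eq:normal} until the end of Section~\ref{sec:cuts}.

A \emph{space} is a finite set with positive weights. All functions are nonnegative. A function $f$ of two variables is a \emph{kernel}, and acts by $(fh)(x)=\int f(x,y)h(y)\,dy$. Juxtaposition of kernels means composition, $f^*$ is the transpose, and a one-variable function within a composition acts by multiplication. We write $\norm{f}_\op$ and $\norm{f}_{S_4}=\norm{f}_{K_{2,2}}$ for the operator norm and the Schatten $4$-norm on $L^2$. Recall that
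\[
\norm{f}_\op\le\norm{f}_{S_4}\le\norm{f}_2,\qquad \norm{ff'}_2\le\norm{f}_{S_4}\norm{f'}_{S_4}.
\]

A \emph{port} is a one-variable function $g$ with $\norm{g}_3\le1$. For a kernel $f$, the \emph{rung} $R_f$ is the space of pairs $(x,y)$ with measure $f(x,y)\,dx\,dy$, and $\norm{\cdot}_{R_f}$ is its $L^2$ norm. Put $R=R_H$. Define a kernel $\Phi$ on $R\times\Omega$, and three further objects, by
\[
\Phi\bigl((v,w),u\bigr)=H(u,v)H(u,w),\qquad
\varphi=\Phi H,\qquad M=\Phi H\Phi^*,\qquad \delta(x)=\norm{\varphi(\cdot,x)}_R^2 .
\]
Then $\Phi^*\Phi$ is the partition function of a diamond as a function of its tips, and $\delta$ is that of a cap as a function of its root. Applied to $G_8$, $G_{10}$, $G_{14}$ and $G_{16}$ in turn, \eqref{eq:normal} reads
\begin{equation}\label{eq:four}
\norm{M}_2\le1,\qquad \ang{\delta,H\delta}\le1,\qquad \norm{\varphi\delta}_R\le1,\qquad \norm{H\delta}_3\le1 .
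\end{equation}

H\"older's inequality says that $\int g_1g_2g_3\le1$ for any three ports at one vertex. Accordingly, call a function $F(x_1,x_2,x_3)$ \emph{vertex-like} if $\int F\,g_1(x_1)g_2(x_2)g_3(x_3)\le1$ for all ports $g_1,g_2,g_3$.

\begin{lemma}\label{lem:triangle}
The function $H(x_1,x_2)H(x_2,x_3)H(x_3,x_1)$ is vertex-like.
\end{lemma}

\begin{proof}
Let the ports $g_1,g_2,g_3$ maximize the integral, and suppose that the maximum $\lambda$ is positive. The equality case of H\"older's inequality gives $\Phi^*(g_j\otimes g_k)=\lambda g_i^2$ for $\{i,j,k\}=\{1,2,3\}$. The numbers $n_{ij}=\norm{g_i\otimes g_j}_R$ are positive, and we may assume that $n_{12}$ is the largest. By \eqref{eq:four},
\[
\lambda^2n_{12}^2=\ang{\lambda g_1^2,H(\lambda g_2^2)}=\ang{g_2\otimes g_3,M(g_1\otimes g_3)}\le n_{23}n_{13}\le n_{12}^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:factor}
If $F$ is vertex-like, then $F\le(P_1P_2P_3)^{1/3}$ for some functions $P_i(x_1,x_2,x_3)$ such that, for each fixed $x_i$, the integral of $P_i$ over the other two variables is at most $1$.
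\end{lemma}

\begin{proof}
By compactness we may assume that $F>0$. Take maximizing ports, with maximum $\lambda\le1$. The integral of $Fg_jg_k$ over $x_j,x_k$ equals $\lambda g_i^2$, so each $g_i$ is positive. Put $P_i=Fg_1g_2g_3/(\lambda g_i^3)$.
\end{proof}

Suppose that three edges leave a subgraph, from three distinct vertices, and that the partition function of the subgraph is a vertex-like function of these vertices. To \emph{contract} the subgraph, replace it by one vertex with variable $(x_1,x_2,x_3)$, and multiply the kernel on the $i$th outgoing edge by $P_i^{1/3}$. This does not decrease the partition function. On the other hand,
\begin{equation}\label{eq:pull}
\int P_i(x_1,x_2,x_3)\,h(x_i)\,dx_1dx_2dx_3\le\int h
\end{equation}
for every $h$. So contraction does not increase the $K_{3,3}$-norm of an outgoing edge, nor any other integral that is homogeneous of degree three in that kernel at the contracted end.

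Now let $G$ be a cubic graph whose triangles are disjoint, and suppose that contracting them leaves a simple triangle-free graph. Every edge of that graph has $K_{3,3}$-norm at most $\norm{H}_{K_{3,3}}\le1$. Theorem~\ref{thm:BL} then gives $\hom(G,H)\le1$. Only $K_{3,3}$ and $G_8$ were used.

\subsection*{Further complications}
Contraction can create new triangles, and Lemma~\ref{lem:triangle} does not apply to these. We therefore follow a nested sequence of triangles from the inside out, while keeping track of two mixed norms. The graph $G_{14}$ enters at the start of this process. Contraction can also create parallel edges and loops, which come from edge cuts of size two and one. We encode the far side of a $2$-edge cut as a kernel on one edge, and the far side of a bridge as a port. This is where $G_{10}$ and $G_{16}$ arise.

\section{Some preliminary inequalities}\label{sec:prelim}

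\subsection{Light kernels}

A kernel $f$ is \emph{light} if $\norm{f}_{K_{3,3}}\le1$. The kernel $H$ is light. So is every $f$ with $\norm{f}_3\le1$, by Finner's generalized H\"older inequality~\cite{Finner}. In particular, a port is a light kernel whose second space is a point. A kernel $\theta$ is \emph{half-light} if $\norm{\theta^*\theta}_3\le1$, that is, if $\norm{\theta}_{K_{3,2}}\le1$.

A \emph{network} is a graph with a space at each vertex, a kernel on each edge, and possibly ports at some vertices. Its \emph{value} is the integral of the product of all these functions. A port counts as a pendant edge when degrees are computed. We call a network \emph{admissible} if it is simple and triangle-free, all degrees are $2$ or $3$, ports occur only at vertices of degree $3$, and:
\begin{itemize}
\item an edge between two vertices of degree $3$ is light;
\item an edge from a vertex of degree $2$ to one of degree $3$ is half-light;
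\item an edge between two vertices of degree $2$ has $S_4$-norm at most $1$.
\end{itemize}
By Theorem~\ref{thm:BL}, \emph{an admissible network has value at most $1$}.

A kernel $\Lambda(s,x)$ is \emph{weak} or \emph{strong} if, respectively,
\[
\bigl\lVert\norm{\Lambda}_{L^2(s)}\bigr\rVert_{L^3(x)}\le1
\qquad\text{or}\qquad
\bigl\lVert\norm{\Lambda}_{L^3(x)}\bigr\rVert_{L^2(s)}\le1 .
\]
Strong kernels are weak, by Minkowski's inequality. By \eqref{eq:pull}, ports and light kernels remain so under contraction. The same holds for half-light, weak and strong kernels under contraction at their second variable.

Given light kernels $f,f',f_1,f_2$, the \emph{ladder operator} from $L^2(R_f)$ to $L^2(R_{f'})$ with \emph{sides} $f_1,f_2$ has kernel $f_1(x,x')f_2(y,y')$.

\begin{lemma}\label{lem:basic}
Let $f,f_1,f_2,f_3$ be light, let $\theta,\theta'$ be half-light, and let $g,g'$ be ports.
\begin{enumerate}
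\item[(a)] The function $\kappa(x_1,x_2,x_3)=\int\prod_if_i(y,x_i)\,dy$ has $\norm{\kappa}_3\le1$. The kernel $g^{1/2}f$ is half-light. For each $x$, the kernel $f_1(\cdot,x)^{1/2}f_2$ is $\gamma(x)$ times a half-light kernel, where $\norm{\gamma}_6\le1$.
\item[(b)] $\norm{fh}_3\le\norm{h}_{3/2}$ for all $h$. Hence $\norm{g\otimes g'}_{R_f}\le1$.
\item[(c)] $\norm{\theta h}_2\le\norm{h}_{3/2}$ and $\norm{\theta^*h}_3\le\norm{h}_2$ for all $h$. Also $\norm{\theta g^{1/2}}_{S_4}\le1$ and $\norm{\theta^*\theta'}_3\le1$.
\item[(d)] The kernel $A\theta$ is half-light if $\norm{A}_\op\le1$, weak if $\norm{A}_{S_4}\le1$, and strong if $\norm{A}_2\le1$.
\item[(e)] Every ladder operator has $S_4$-norm at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $\norm{\kappa}_3^3$ is the value of an admissible network on $K_{3,3}$. For the other two claims take $f_3=f_2$ and $\gamma(x)^2=\norm{\kappa(x,\cdot,\cdot)}_3$, with $f_1=g$ in the first of them.

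(b) We have $\norm{fh}_3^3=\ang{\kappa,h^{\otimes3}}$, with $\kappa$ formed from three copies of $f$. Apply H\"older's inequality. Also $\norm{g\otimes g'}_{R_f}^2=\ang{g^2,f(g'^2)}$.

(c) H\"older's inequality applied to $\ang{\theta^*\theta,h\otimes h}$ gives the first bound, and the second is its dual. Applied to $\ang{(\theta^*\theta)^2,g\otimes g}$, with the square taken pointwise, it gives the third. Finally, put $\tau_\theta=\int\theta(\cdot,x)^{\otimes3}dx$. Then $\norm{\theta^*\theta'}_3^3=\ang{\tau_\theta,\tau_{\theta'}}$, and in particular $\norm{\tau_\theta}_2\le1$.

(d) The first claim follows from $\tau_{A\theta}=A^{\otimes3}\tau_\theta$. For the second, every port $g$ satisfies
\[
\int g(x)\norm{A\theta(\cdot,x)}_2^2\,dx=\norm{A\theta g^{1/2}}_2^2\le\norm{A}_{S_4}^2\norm{\theta g^{1/2}}_{S_4}^2\le1,
\]
and we use duality. For the third, apply the bound on $\theta^*$ in (c) to each row of $A$.

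(e) The fourth power of the norm is the value of an admissible network on the cube.
\end{proof}

Let $\cS$ be the class of functions $\sigma$ on $\Omega$ that satisfy at least one of
\[
\text{(i) }\norm{\sigma}_{3/2}\le1,\qquad
\text{(ii) }\sigma\le\delta,\qquad
\text{(iii) }\sigma=\Phi^*\psi\text{ with }\norm{\psi}_R\le1 .
\]

\begin{lemma}\label{lem:sides}
The kernel $\varphi$ is half-light, and $\ang{\sigma,H\sigma'}\le1$ for all $\sigma,\sigma'\in\cS$. In particular, $H\sigma$ is a port and $\norm{\Phi H\sigma}_R\le1$.
\end{lemma}

\begin{proof}
Let $D=\varphi^*\varphi$. Since $D(x,y)^2\le\delta(x)\delta(y)$, we have $\norm{D}_3^3\le\ang{\delta,D\delta}=\norm{\varphi\delta}_R^2\le1$. The pairs of types (i,i) and (i,iii) now follow from Lemma~\ref{lem:basic}(b,c). The pairs (iii,iii), (ii,ii), (ii,iii) and (i,ii) follow from the four inequalities in \eqref{eq:four}, in that order. The last sentence follows by duality.
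\end{proof}

\subsection{Strands}

A kernel $B$ on $\Omega^2$ is a \emph{ladder bead} if $B=\Phi^*Q\Phi$ for a kernel $Q$ with $\norm{Q}_\op\le1$. It is an \emph{ordinary bead} if $\ang{g,Bg'}\le1$ for all ports $g,g'$. A \emph{strand} is a composition
\[
f=HB_1HB_2\cdots HB_kH\qquad(k\ge0)
\]
in which each $B_i$ is a bead of one of these two sorts. The strand is \emph{thin} if $k=0$ and \emph{thick} otherwise. Put $\delta_f(x)=\norm{\Phi f(\cdot,x)}_R^2$.

\begin{lemma}\label{lem:strand}
Let $f$ be a strand with $k$ beads.
\begin{enumerate}
\item[(a)] If $k\ge1$, then $f\le\theta_1^*A_1\cdots A_{k-1}\theta_2$, where the $\theta_i$ are half-light and $\norm{A_j}_{S_4}\le1$. Hence $\norm{f}_3\le1$.
\item[(b)] $\ang{\sigma,f\sigma'}\le1$ for all $\sigma,\sigma'\in\cS$.
\item[(c)] $\Phi f$ is half-light, $\norm{\Phi f\Phi^*}_2\le1$, and $\delta_f\in\cS$. If $f$ is thick, then $\Phi f$ is weak, that is, $\norm{\delta_f}_{3/2}\le1$.
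\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ everything follows from Lemma~\ref{lem:sides} and \eqref{eq:four}. Let $k\ge1$.

We first bound each bead by a product $U^*U'$ of two \emph{connectors}. For a ladder bead, take $U=\Phi$ and $U'=Q\Phi$. For an ordinary bead, apply Lemma~\ref{lem:factor} with a one-point third space. Then $g=P_3^{1/3}$ is a port on $\Omega^2$, and we take
\[
(Uh)(x,y)=g^{1/2}P_1^{1/3}h(x),\qquad (U'h)(x,y)=g^{1/2}P_2^{1/3}h(y).
\]
In other words, an ordinary bead contracts to a vertex with a port. Any two connectors $U,U''$ satisfy
\begin{equation}\label{eq:conn}
UH\text{ is half-light},\qquad \norm{UH\sigma}_2\le1\quad(\sigma\in\cS),\qquad \norm{UHU''^*}_{S_4}\le1 .
\end{equation}
For a ladder connector, the first two claims follow from Lemmas~\ref{lem:sides} and~\ref{lem:basic}(d). For an ordinary one they follow from Lemma~\ref{lem:basic}(a) and the bound $\norm{Uh}_2\le\norm{h}_3$. The third follows from $\norm{M}_2\le1$ if both are ladder connectors, and from Lemma~\ref{lem:basic}(c) and \eqref{eq:pull} otherwise.

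Substituting the connectors into $f$ proves (a) and (b). Since $\Phi$ is itself a connector, we also have $\norm{\Phi\theta_i^*}_{S_4}\le1$. Part (c) now follows from Lemma~\ref{lem:basic}(d) and the product inequality for $S_4$.
\end{proof}

An edge is \emph{broken} if its kernel is $g\otimes g'$ for two ports $g,g'$. It is \emph{heavy} if it is broken or carries a thick strand. A heavy kernel is bounded by $\theta_1^*\theta_2$ with $\theta_1,\theta_2$ half-light. Hence \emph{a heavy edge has $L^3$ norm at most $1$, and it can be subdivided by a vertex of degree two in an admissible network}. These properties survive contraction at either end.

A kernel on $\Omega^2$ is \emph{split} if it is at most $g\otimes g'$ with $g^2,g'^2\in\cS$. Broken edges are split. A thick strand with only ladder beads has the form
\begin{equation}\label{eq:ladderstrand}
f=\varphi^*A\varphi,\qquad\norm{A}_\op\le1,
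\end{equation}
so it is at most $\sqrt\delta\otimes\sqrt\delta$ and is also split. Thus every heavy edge is split or contains an ordinary bead.

\subsection{Two inequalities near a triangle}

The function $\Phi g$ need not have norm at most $1$ when $g$ is a port. One ladder step corrects this.

\begin{lemma}\label{lem:house}
Let $L$ be a ladder operator from $L^2(R)$ to $L^2(R_{f'})$, one of whose sides is a strand $f$, possibly contracted at its far end. Then $\norm{L\Phi g}_{R_{f'}}\le1$ for every port $g$.
\end{lemma}

\begin{proof}
Let the triangle have variables $u,v,w$, with the port at $w$ and the side $f$ running from $u$ to $p$. First suppose that $f$ is not contracted. Put $h=H(g^2)$, which is a port, and
\[
\Xi(p,v)=\int H(v,w)\,g(w)\,\Phi f\bigl((v,w),p\bigr)\,dw,\qquad
E(p,v)=\int H(v,w)\,\Phi f\bigl((v,w),p\bigr)^2\,dw .
\]
The Cauchy--Schwarz inequality gives $\Xi^2\le h(v)E$, and $\int E\,dv=\delta_f(p)$. A second application gives
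\[
\Bigl(\int\Xi^{3/2}dv\Bigr)^2\le\Bigl(\int(\Xi h)^{1/2}E^{1/2}\,dv\Bigr)^2\le\delta_f(p)\int\Xi h\,dv .
\]
Integrating over $p$, and using Lemmas~\ref{lem:strand}(b,c) and~\ref{lem:basic}(b), we obtain
\begin{equation}\label{eq:xi}
\int\Bigl(\int\Xi^{3/2}dv\Bigr)^2dp\le\ang{\Phi f\delta_f,\ h\otimes g}_R\le1 .
\end{equation}
By \eqref{eq:pull}, the left side of \eqref{eq:xi} does not increase under contraction at $p$. If $f''$ is the other side of $L$, then
\[
\norm{L\Phi g}_{R_{f'}}^2=\int\Xi(p,v)\Xi(p,v')\Bigl(\int f'(p,q)f''(v,q)f''(v',q)\,dq\Bigr)dp\,dv\,dv' .
\]
The inner integral has $L^3$ norm at most $1$, by Lemma~\ref{lem:basic}(a). The function $\Xi(p,v)\Xi(p,v')$ has $L^{3/2}$ norm at most $1$, by \eqref{eq:xi}.
\end{proof}

\begin{lemma}\label{lem:foot}
Let $f=f_1Bf_2$, where $f_1$ is a strand and $f_2$ is light. Suppose that $B$ is an ordinary bead, or is multiplication by a function $g$ with $g^2\in\cS$. Then $\nu(a)=\norm{f(a,\cdot)}_3$ satisfies
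\[
\norm{\nu}_3\le1\qquad\text{and}\qquad\norm{\sqrt\delta\,\nu}_{3/2}\le1 .
\]
\end{lemma}

\begin{proof}
If $B$ is an ordinary bead, contract it to a vertex with a port $g$. In both cases we then have $f(a,\cdot)\le\int\tilde f_1(a,z)g(z)\tilde f_2(z,\cdot)\,dz$, with $\tilde f_1,\tilde f_2$ light.

Put $\omega=\tilde f_1(g^2)$. Then $\omega=f_1\sigma$ for some $\sigma\in\cS$. In the second case $\sigma=g^2$. In the first case $\sigma$ is the integral of $P_1^{1/3}g^2$ over the second coordinate, which has $L^{3/2}$ norm at most $1$ by \eqref{eq:pull} and duality. Lemma~\ref{lem:strand}(b) therefore gives $\norm{\omega}_3\le1$ and $\ang{\delta,\omega}\le1$.

Apply the transpose of the kernel $\tilde f_1(a,\cdot)^{1/2}\tilde f_2$ to the function $\tilde f_1(a,\cdot)^{1/2}g$. By Lemma~\ref{lem:basic}(a,c), this gives $\nu\le\gamma\omega^{1/2}$ with $\norm{\gamma}_6\le1$. Both conclusions follow from H\"older's inequality.
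\end{proof}

\section{Three-edge-connected graphs}\label{sec:3conn}

In this section $G$ is a simple $3$-edge-connected cubic graph. Every edge carries a strand, except that one edge may instead be broken. A triangle is \emph{thin} if its three edges are thin. We call $G$ \emph{exceptional} if it is $K_4$ with exactly one heavy edge, or a prism with two thin triangles and at least one heavy edge.

\begin{proposition}\label{prop:3conn}
If $G$ is not exceptional, then its value is at most $1$.
\end{proposition}

\subsection{Nested triangles}

The next inequality lets us pass from one rung to another when they are joined by only one edge.

\begin{lemma}[Local inequality]\label{lem:turn}
Let $f,f',f''$ be light. Suppose that $\Lambda((q,p),x)$ is weak and $\Lambda'((x,y),q)$ is strong, where $(q,p)$ ranges over $R_f$ and $(x,y)$ over $R_{f'}$. Then
\[
\int f(q,p)\,f''(p,y)\,f'(x,y)\,\Lambda\bigl((q,p),x\bigr)\,\Lambda'\bigl((x,y),q\bigr)\,dp\,dq\,dx\,dy\le1 .
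\]
If $f''$ is broken, it is enough that both $\Lambda$ and $\Lambda'$ are weak.
\end{lemma}

\begin{proof}
For fixed $q,x$, let $\gamma(q,x)$ be the $S_4$-norm of the kernel $f(q,p)^{1/2}f''(p,y)f'(x,y)^{1/2}$ in the variables $p,y$. Put
\[
a(q,x)^2=\int f\,\Lambda^2\,dp,\qquad b(q,x)^2=\int f'\,\Lambda'^2\,dy .
\]
The integral in the lemma is at most $\int\gamma ab\,dq\,dx$.

The function $\gamma^4$ is the partition function of $K_{3,3}$ with the edge $qx$ removed. Placing any kernel of $L^3$ norm at most $1$ on that edge gives an admissible network. By duality, $\norm{\gamma}_6\le1$. Next, $\norm{\norm{a}_{L^2(q)}}_{L^3(x)}\le1$ because $\Lambda$ is weak. Finally, $\norm{\norm{b}_{L^3(q)}}_{L^2(x)}\le1$, by Minkowski's inequality and because $\Lambda'$ is strong. Apply H\"older's inequality in $q$ with exponents $(6,2,3)$, and then in $x$ with exponents $(6,3,2)$.

If $f''$ is broken, then $\gamma=\gamma_1(q)\gamma_2(x)$, where $\norm{\gamma_i}_6\le1$ by Lemma~\ref{lem:basic}(b). Then $\int\gamma ab\le\norm{\gamma_2a}_2\norm{\gamma_1b}_2$, and both factors are at most $1$ when $\Lambda$ and $\Lambda'$ are weak.
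\end{proof}

A \emph{piece} is a single vertex, or a union of three disjoint pieces any two of which are joined by exactly one edge. Exactly three edges leave a piece, and in the second case one leaves from each constituent. Every piece $J$ with more than one vertex has a \emph{chain}
\[
t=J_0\subset J_1\subset\dots\subset J_n=J,
\]
where $t$ is a triangle and $J_i$ is formed from $J_{i-1}$ and two further pieces $X_i,Y_i$. The edge between $X_i$ and $Y_i$ is the $i$th \emph{rung}. The edge from $J_{i-1}$ that goes to neither $X_i$ nor $Y_i$ is the $i$th \emph{free edge}. The step from rung $i$ to rung $i+1$ is \emph{straight} if $X_{i+1},Y_{i+1}$ are joined to $X_i,Y_i$ by two edges. Otherwise they are joined by one edge, the $i$th free edge ends on rung $i+1$, and we call the step a \emph{turn}.

Suppose that each $X_i$ and $Y_i$ is a single vertex or has been contracted. Let $\Lambda_i$ be the integral, over the variables of $J_{i-1}$, of the product of the kernels on all edges that meet $J_{i-1}$. It is a kernel whose first variable ranges over the $i$th rung and whose second variable is the outer end of the $i$th free edge. In the next two lemmas any number of edges may be broken.

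\begin{lemma}\label{lem:chain}
The kernel $\Lambda_1$ is weak, and $\Lambda_i$ is strong for $i\ge2$. Moreover, $\Lambda_1$ is strong if $t$ contains a heavy edge or a broken edge leaves $t$.
\end{lemma}

\begin{proof}
There are two rules for passing from $\Lambda_i$ to $\Lambda_{i+1}$.

At a straight step, $\Lambda_{i+1}=L\Lambda_i$ for a ladder operator $L$. If $\Lambda_i$ is strong then so is $\Lambda_{i+1}$, by Minkowski's inequality and Lemma~\ref{lem:basic}(e).

At a turn, $\Lambda_{i+1}$ is strong whenever $\Lambda_i$ is weak. To see this, call the two rungs $qp$ and $xy$, where $p$ is joined to $y$. The new free edge starts at $q$, and we call its kernel $f_0(q,z)$. Let $\Theta((x,y),z)$ satisfy $\norm{\norm{\Theta}_{L^{3/2}(z)}}_{L^2}\le1$, with the outer norm taken on the new rung. Then $\Lambda'=\int f_0(q,z)\Theta\,dz$ is strong by Lemma~\ref{lem:basic}(b). Lemma~\ref{lem:turn} gives $\ang{\Lambda_{i+1},\Theta}\le1$, and the rule follows by duality.

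Suppose that $t$ has a heavy edge $f$. Regard this edge as rung $0$. Integrating out the third vertex of $t$ gives a function $\Lambda_0=\kappa$ as in Lemma~\ref{lem:basic}(a). It is strong on $R_f$, since
\begin{equation}\label{eq:heavyrung}
\int f(u,v)\,\norm{\kappa(u,v,\cdot)}_3^2\,du\,dv\le\norm{f}_3\norm{\kappa}_3^2\le1 .
\end{equation}
The step from rung $0$ to rung $1$ is straight or a turn, so the two rules finish this case.

Now let $t$ be thin. Call the first rung $pq$, and let $f$ be the first free edge. If the edge from $t$ to $p$ is broken, contract $t$ using Lemma~\ref{lem:triangle}. By Lemma~\ref{lem:basic}(a), we get $\Lambda_1\le g'(p)K(q,x)$ with $g'$ a port and $\norm{K}_3\le1$. This is strong by Lemma~\ref{lem:basic}(b). The same applies to $q$. If neither of these edges is broken but $f=g\otimes g'$ is, then $\Lambda_1=(L\Phi g)\otimes g'$ is strong by Lemma~\ref{lem:house}. Again the two rules finish these cases.

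In the remaining case $f$ is a strand, so $\Phi f$ is half-light. By Lemma~\ref{lem:basic}(d,e), $\Lambda_1=L\Phi f$ is weak. If the next step is straight, then $\Lambda_2=L'L\Phi f$ is strong because $\norm{L'L}_2\le1$. If it is a turn, then $\Lambda_2$ is strong by the second rule.
\end{proof}

\begin{lemma}\label{lem:piece}
Every piece with more than one vertex is vertex-like, and so can be contracted.
\end{lemma}

\begin{proof}
We use induction on the size of the piece. Replace the outgoing edges by ports, and take a chain. If $n=0$, the piece is a triangle. If it is thin, use Lemma~\ref{lem:triangle}. Otherwise, subdividing a heavy edge gives an admissible network.

If $n\ge1$, contract the $X_i$ and $Y_i$. Regard the port on the $n$th free edge as a broken edge to a one-point space. The value is then at most $\ang{\Lambda_n,g\otimes g'}$, taken on the last rung, where $g,g'$ are ports. This is at most $1$ by Lemmas~\ref{lem:chain} and~\ref{lem:basic}(b).
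\end{proof}

\subsection{Proof of Proposition~\ref{prop:3conn}}

Shrinking a triangle in a simple $3$-edge-connected cubic graph other than $K_4$ gives another simple $3$-edge-connected cubic graph. Shrink triangles until the graph is triangle-free or is $K_4$. Each remaining vertex stands for a piece of $G$. If the final graph is triangle-free, Lemma~\ref{lem:piece} turns $G$ into an admissible network, and we are done.

Otherwise $G$ consists of four pairwise joined pieces. Suppose for now that $G\ne K_4$. Then one of the four has a chain. Its complement is a piece, and by descending induction so is the complement of every member of the chain. Hence $G$ has a triangle $\tilde t$ whose complement has a chain, and we obtain a partition
\[
t,\quad X_1,Y_1,\quad\dots,\quad X_n,Y_n,\quad\tilde t\qquad(n\ge0),
\]
which we call a \emph{strip}. Read from right to left, it is a chain that starts at $\tilde t$ and has the same rungs and turns.

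We may assume that if $n=2$, then $X_1,Y_1,X_2,Y_2$ are single vertices. Indeed, suppose that $X_1$ is not, and let $W=X_2\cup Y_2\cup\tilde t$. If $X_1$ is a triangle, then $t;Y_1,W;X_1$ is a strip with one rung. If $X_1$ is larger, then $\tilde t;X_2,Y_2;t,Y_1$, followed by a chain of $X_1$ in reverse, is a strip with at least three rungs.

Contract all the $X_i$ and $Y_i$, and let $Z$ be the value of the resulting network. We show that $Z\le1$.

\smallskip
\noindent\textbf{Case 1: the strip has a turn.}
Let it lie between rungs $i$ and $i+1$. Then $Z$ is the integral in Lemma~\ref{lem:turn}, with $\Lambda_i$ on one side and the $(n-i)$th kernel of the reversed chain on the other. If $n\ge3$, one of these is strong by Lemma~\ref{lem:chain}, and we are done.

Let $n=2$. Call the rungs $pq$ and $xy$, with $p$ joined to $y$. The triangle $t$ is joined to $p,q,x$, and $\tilde t$ is joined to $x,y,q$. By Lemmas~\ref{lem:turn} and~\ref{lem:chain}, we may assume that both triangles are thin. We may also assume that the edges from $t$ to $p$, from $\tilde t$ to $y$, and from $p$ to $y$ carry strands, say $f$, $\tilde f$ and $f''$.

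Fix the variables $p$ and $y$. What remains is the pairing of $\Phi f(\cdot,p)$ with $\Phi\tilde f(\cdot,y)$ through an operator of ladder form. One of its sides is the path through $q$, and the other is the path through $x$. By Lemma~\ref{lem:basic}(a), these sides have $L^3$ norms $k(p)$ and $\tilde k(y)$ for some ports $k,\tilde k$. Lemma~\ref{lem:basic}(e) and the Cauchy--Schwarz inequality give
\[
Z\le\int f''(p,y)\sqrt{\delta_f(p)\delta_{\tilde f}(y)}\,k(p)\tilde k(y)\,dp\,dy
\le\ang{\delta_f,f''\delta_{\tilde f}}^{1/2}\ang{k^2,f''(\tilde k^2)}^{1/2}.
\]
This is at most $1$ by Lemma~\ref{lem:strand}(b,c).

\smallskip
\noindent\textbf{Case 2: $n\ge1$ and the strip has no turn.}
Now a single free edge $f$ joins $t$ to $\tilde t$. If it is broken, view its halves as edges to one-point spaces. Then $Z$ is the inner product, on the last rung, of the kernels of the two chains. Both have norm at most $1$ by Lemma~\ref{lem:chain}.

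If $f$ is a strand, take as additional rungs the edges of $t$ and $\tilde t$ that do not meet $f$. Then $Z=\tr(L_0\cdots L_nE)$, where the $L_i$ are ladder operators and $E$ is the kernel between the two additional rungs obtained by integrating out both ends of $f$. As $n\ge1$, we have $\norm{L_0\cdots L_n}_2\le1$. It remains to show that $\norm{E}_2\le1$.

The number $\norm{E}_2^2$ is the value of a network on $G_8$. If $t$ and $\tilde t$ are thin, then $E=\Phi f\Phi^*$ and Lemma~\ref{lem:strand}(c) applies. Otherwise, subdivide the heavy edges in the two diamonds. If one diamond is thin, replace it and its two outgoing edges by a vertex of degree two with two copies of the half-light kernel $\Phi f$. The resulting network is admissible.

\smallskip
\noindent\textbf{Case 3: $n=0$, so $G$ is the prism.}
If neither triangle is thin, subdivide the heavy edges. If both are thin, then all edges are thin because $G$ is not exceptional, and \eqref{eq:normal} applies. So let $uvw$ be thin, and let the other triangle $abc$ have a heavy edge $bc$. If $abc$ contains the broken edge, choose $bc$ to be that edge. The other three edges, which we call legs, are $ua$, $vb$ and $wc$.

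Suppose that a leg is broken, with kernel $g\otimes g'$. Then $Z=\ang{L\Phi g,\psi}$, where $\psi$ arises by integrating out the vertex of $abc$ on that leg. The squared norm of $\psi$ is the value of a diamond with two ports, both of whose triangles are copies of $abc$. This network is admissible after subdivision. So $Z\le1$ by Lemma~\ref{lem:house}. From now on all legs carry strands.

Suppose that $vb$ carries a thick strand $f$. Apply Lemma~\ref{lem:turn} to the rungs $uw$ and $bc$, which are joined by the edge $wc$. The kernel $\Phi f$ is weak by Lemma~\ref{lem:strand}(c), and the kernel obtained by integrating out $a$ is strong by \eqref{eq:heavyrung}. So $Z\le1$. By symmetry we may now assume that $vb$ and $wc$ are thin.

If $bc$ is split, bound it by $g\otimes g'$. The paths $abv$ and $acw$ then become kernels as in Lemma~\ref{lem:foot}, with associated functions $\nu_1,\nu_2$. If $f$ is the strand on $ua$, then Lemma~\ref{lem:basic}(b), applied on the rung $vw$, gives
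\[
Z\le\int\sqrt{\delta_f}\,\nu_1\nu_2 .
\]
If $f$ is thin, this is at most $\norm{\sqrt\delta\,\nu_1}_{3/2}\norm{\nu_2}_3\le1$. If $f$ is thick, all three factors are ports.

Otherwise $bc$ contains an ordinary bead. Let $\nu(b)$ be the associated function from Lemma~\ref{lem:foot}. We have $Z=\int\ang{\varphi(\cdot,b),\Psi_b}_R\,db$, where $\Psi_b(u,w)$ is obtained by integrating out $a$ and $c$. For fixed $b$, the number $\norm{\Psi_b}_R^2$ is the value of two $4$-cycles $uacw$ that share the edge $uw$. Each copy of $c$ carries $\nu(b)$ times a port. Each copy of $a$ has degree two and carries the weight $f_{ab}(a,b)$. Divide this weight equally between the two edges at $a$. Lemma~\ref{lem:basic}(a) and Theorem~\ref{thm:BL} give $\norm{\Psi_b}_R\le\nu(b)\gamma_1(b)\gamma_2(b)$ with $\norm{\gamma_i}_6\le1$. Hence
\[
Z\le\int\sqrt\delta\,\nu\gamma_1\gamma_2\le\norm{\sqrt\delta\,\nu}_{3/2}\le1 .
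\]

\smallskip
\noindent\textbf{Case 4: $G=K_4$.}
If there is no thin triangle, subdivide the heavy edges. So let $uvw$ be thin, and let $a$ be the fourth vertex. If no edge at $a$ is heavy, use \eqref{eq:normal}. If all three are heavy, Lemma~\ref{lem:triangle} bounds $Z$ by $\int\prod_i\norm{f_i(a,\cdot)}_3\,da\le1$. Since $G$ is not exceptional, we are left with the case in which $au$ is thin and $av,aw$ are heavy.

Let $\nu_1(a),\nu_2(a)$ be the $L^3$ norms of these two heavy kernels for fixed $a$. Both are ports, and $Z\le\int\sqrt\delta\,\nu_1\nu_2$. If either edge contains an ordinary bead, Lemma~\ref{lem:foot} finishes the proof.

Otherwise both edges are split, and one of them, say $av$, carries a strand $f$ of the form \eqref{eq:ladderstrand}. Then $\Phi f=MA\varphi\le m\otimes\sqrt\delta$, where $m(s)=\norm{M(s,\cdot)}_R$, so that $\norm{m}_R\le1$. Bound the kernel on $aw$ by $g(a)g'(w)$, with $g^2,g'^2\in\cS$. On the rung $uw$ we get
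\[
Z\le\ang{m,h\otimes g'}_R\le\ang{h^2,H(g'^2)}^{1/2},\qquad h=H(\sqrt\delta\,g).
\]
By Lemma~\ref{lem:sides}, the function $h\le\frac12\bigl(H\delta+H(g^2)\bigr)$ is a port, and the right side is at most $1$. \qed

\section{Small edge cuts}\label{sec:cuts}

\subsection{Four kinds of beads}

Besides ladder beads, we single out three kinds of ordinary beads.
\begin{itemize}
\item A \emph{vertex bead} is multiplication by a port $g$. It is \emph{genuine} if $g=H\sigma$ for some $\sigma\in\cS$.
\item A \emph{rung bead} is a kernel $H(x,y)\psi(x,y)$ with $\norm{\psi}_R\le1$.
\item A \emph{solid bead} is a kernel $B$ with $\int B(x,y)f(x,y)\,dx\,dy\le1$ for every heavy kernel $f$.
\end{itemize}
These are ordinary beads by H\"older's inequality, by Lemma~\ref{lem:basic}(b), and by the choice of a broken $f$, respectively.

\begin{lemma}\label{lem:necklace}
Let $B_1,\dots,B_k$ be ladder, vertex, rung or solid beads.
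\begin{enumerate}
\item[(a)] If $k\ge1$, the strand $f=HB_1\cdots HB_kH$ has $\norm{f}_R\le1$, except possibly when $k=1$ and $B_1$ is a vertex bead that is not genuine.
\item[(b)] Let $k\ge2$, and let all vertex beads other than $B_1$ be genuine. Suppose that $k\ge3$, or that some bead is solid, or that there is no vertex bead. Then $\tr(HB_1\cdots HB_k)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $k\ge2$, then Lemma~\ref{lem:strand}(a) bounds $\norm{f}_R^2$ by the value of an admissible network, consisting of an edge and two paths of length $k+1$ between its ends. Let $k=1$. For a genuine vertex bead, $f=\Phi H\sigma$, and Lemma~\ref{lem:sides} applies. For a rung bead, $f=L\psi$ with $L$ a ladder operator. For a ladder bead, $\norm{f}_R^2\le\ang{\delta,H\delta}$. For a solid bead, let $\norm{\psi}_R\le1$ and let $B$ be the corresponding rung bead. Then $\ang{\psi,f}_R$ is the pairing of $B_1$ with the thick strand $HBH$, so it is at most $1$.

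(b) If some bead is solid, pair it with the strand formed by the others. If some bead is a rung bead, apply (a) to the strand formed by the others. So suppose that there are only vertex beads and ladder beads.

Bound the trace using connectors. It becomes the trace of $k$ factors, each of $S_4$-norm at most $1$ by \eqref{eq:conn}. A factor between two ladder beads even has Hilbert--Schmidt norm at most $1$. H\"older's inequality for Schatten norms now settles the cases $k\ge4$ and $k=2$, and the case $k=3$ with at least two ladder beads.

If $k=3$ and there are at least two vertex beads, choose two of them, including $B_1$ if it is one. Together with the edge between them, they form the rung bead with $\psi=g\otimes g'$. Apply (a) to the remaining bead.
\end{proof}

A \emph{part} is a simple, connected, bridgeless graph $K$ of maximum degree at most three, with two distinct \emph{terminals} of degree two, in which every other vertex of degree two carries a function $H\sigma$ with $\sigma\in\cS$. All its edges carry $H$. Let $B_K$ be its partition function as a function of the terminals.

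We use the following observation. Let $K'$ be a connected subgraph that is attached to the rest of a bridgeless graph by exactly two edges. Every bridge of $K'$ separates the ends of these two edges. So the $2$-edge-connected components of $K'$ are arranged in a path. When degrees are at most three, each component is a single vertex or is entered and left at two distinct vertices.

\begin{lemma}\label{lem:part}
For every part $K$, the kernel $B_K$ is a ladder bead, a rung bead or a solid bead.
\end{lemma}

\begin{proof}
We use induction on $|V(K)|$. Add a new edge $e_0$ between the terminals. It lies in no $2$-edge cut, because $K$ is bridgeless. As long as there is a $2$-edge cut, replace the side that does not contain $e_0$, together with the two cut edges, by a single edge. In particular, this removes every vertex of degree two. We end with a $3$-edge-connected cubic multigraph $G$.

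By the observation above and the induction hypothesis, each edge of $G$ other than $e_0$ carries a strand. The beads of these strands are of the four kinds, and the vertex beads are genuine.

Suppose that $G$ has two vertices. Then $B_K$ is the pointwise product of two strands, which are not both thin because $K$ is simple. If one is thin, $B_K$ is a rung bead by Lemma~\ref{lem:necklace}(a). If both are thick, $B_K$ is solid by H\"older's inequality.

Otherwise $G$ is simple. Place an arbitrary heavy kernel on $e_0$. If $G$ is not exceptional, then $B_K$ is solid by Proposition~\ref{prop:3conn}. If $G$ is an exceptional $K_4$, then $B_K=\Phi^*\Phi$. If $G$ is an exceptional prism, then $e_0$ joins its two triangles, and $B_K=\Phi^*L\Phi$ for a ladder operator $L$. In the last two cases $B_K$ is a ladder bead.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G$ be a connected cubic graph. We must show that $\hom(G,H)\le1$.

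If $G$ is $3$-edge-connected, apply Proposition~\ref{prop:3conn} with all edges thin. If $G$ is bridgeless and has a $2$-edge cut, then by the observation above it is a cyclic arrangement of at least two parts. Lemmas~\ref{lem:part} and~\ref{lem:necklace}(b) give $\hom(G,H)\le1$.

Suppose that $G$ has a bridge. For a bridge with an end $x$, let $\sigma(x)$ be the partition function of the side containing $x$. We claim that $\sigma\in\cS$. This finishes the proof, since then $\hom(G,H)=\ang{\sigma,H\sigma'}\le1$ by Lemma~\ref{lem:sides}.

We prove the claim by induction on the size of the side. Let $K$ be the $2$-edge-connected component containing $x$. By induction, each other bridge leaving $K$ contributes a function $H\sigma'$ with $\sigma'\in\cS$, and this function is a port. If $K=\{x\}$, then $\sigma$ is a product of two ports, so it is of type (i).

Otherwise $x$ has degree two in $K$. By the observation above and Lemma~\ref{lem:part}, we have $\sigma(x)=f(x,x)$ for a thick strand $f$ whose beads are of the four kinds, with all vertex beads genuine. As $G$ is simple, $f$ does not consist of a single vertex bead. If it consists of a single ladder bead, then $\sigma\le\delta$. If it consists of a single rung bead, then $\sigma=\Phi^*\psi$ with $\norm{\psi}_R\le1$. In every other case, place an arbitrary port $g$ at $x$ and regard it as a vertex bead. Lemma~\ref{lem:necklace}(b) gives $\ang{g,\sigma}\le1$, so $\norm{\sigma}_{3/2}\le1$. \qed

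\section{Necessity of the seven graphs}\label{sec:needed}

\begin{proof}[Proof of Theorem~\ref{thm:needed}]
It is enough to find weighted targets for the first assertion. Indeed, scaling the edge weights does not affect comparisons between cubic graphs, and finitely many strict inequalities between homomorphism densities persist in a large simple graph sampled from $H$; see~\cite[Chapter~10]{Lovasz}.

Let $I_q$ consist of $q$ disjoint loops. For $K_4$, take $H=I_2$.

For the other six graphs we use tensor products, under which $\hom(G,\cdot)$ is multiplicative. Let $T(G)$, $\alpha(G)$ and $c_3(G)$ denote the number of triangles, the independence number and the number of proper $3$-colorings. The hard-core model $C_\lambda$ with fugacity $\lambda\ge1$ satisfies
\[
\log\hom(G,C_\lambda)=\alpha(G)\log\lambda+O_G(1).
\]
Let $H_\epsilon$ have two vertices of weight $1/2$, loops of weight $1+2\epsilon$, and an edge of weight $1$. As in the proof of~\cite[Proposition~1.10]{SSSZ},
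\[
\log\hom(G,H_\epsilon)=|E(G)|\log(1+\epsilon)+T(G)\epsilon^3+O_G(\epsilon^4).
\]
Given $a,b,c\ge0$ and a large integer $k$, put
\[
H^{(k)}=K_3^{\times k}\times C_{e^{ak}}\times H_{1/k}^{\times\lceil bk^4\rceil}\times I_{\lceil e^{ck}\rceil}.
\]
Then $\hom(K_4,H^{(k)})=0$. For each other $F\in\cG$, the quantity $\log\hom(F,H^{(k)})/(k|V(F)|)$ equals a term independent of $F$, plus $o(1)$, plus the score
\[
\frac{\log c_3(F)+a\,\alpha(F)+b\,T(F)+c}{|V(F)|},
\]
where logarithms are natural. For each $F$, the table gives a choice of $(a,b,c)$, the resulting score of $F$, and the best score among the other five graphs, rounded to three decimals.
\[
\begin{array}{c|cccc|c|cc}
F&|V|&T&\alpha&c_3&(a,b,c)&\text{score of }F&\text{next best}\\ \hline
K_{3,3}&6&0&3&42&(0,0,0)&0.623&0.459\\
\text{prism}&6&2&2&12&(0,1,4)&1.414&1.397\\
G_8&8&4&3&24&(0,1,0)&0.897&0.856\\
G_{10}&10&4&4&96&(0,\tfrac12,0)&0.656&0.647\\
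G_{14}&14&6&6&384&(6,2,0)&3.854&3.834\\
G_{16}&16&6&7&1536&(6,\tfrac32,0)&3.646&3.639
\end{array}
\]
This proves the first assertion.

Finally, let $F$ beat the other six graphs for $H$, and suppose that a cubic graph $G$ with fewer vertices is also a maximizer. Consider the target $H^{\times k}\times I_2$. For large $k$, the graph $F$ is still the best member of $\cG$. But $G$ now beats $F$, because $\hom(G,I_2)^{1/|V(G)|}>2^{1/|V(F)|}$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\end{document}
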